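\documentclass[journal,10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Lg}{\mathcal{L}_g^{(k)\text{-}\mathrm{max}}(X\rightarrow Y)}
\newcommand{\Sib}{I_\infty^{\mathrm{S}}(X;Y)}

\title{A Short Proof of the Formula for Maximal $g$-Leakage Under Multiple Guesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Kurri, Sankar, and Kosut on \emph{maximal $g$-leakage}. The theorem states that, for any number of guesses, maximal $g$-leakage equals Sibson mutual information of order infinity whenever the gain function $g$ is non-negative and concave with $g(0)=0$ and $0<g'(0)<\infty$. We cut the secret into pieces of equal probability and observe that the adversary's gains with and without the observation are governed by the same constant, which cancels and never has to be evaluated. The proof needs no description of the feasible or optimal guessing strategies, no expansion of $g$, and no earlier theorem on maximal leakage. It also makes no use of concavity or differentiability, so the formula holds for every non-zero $g$ with $0\leq g(s)\leq cs$ for some constant $c$. Finally, we shorten the proof of the same authors' variational formula for R\'{e}nyi divergence of order infinity.
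\end{abstract}

\section{Introduction}
Does the amount of information that an observation $Y$ leaks about a secret $X$ depend on how an adversary values success? \emph{Maximal leakage}, due to Issa \emph{et al.}~\cite{Issa}, measures the largest factor by which $Y$ can raise the chance of guessing a randomized function $U$ of $X$. Kurri \emph{et al.}~\cite{KSK} let the adversary make $k$ guesses and collect the reward $g(s)$, where $s$ is the probability that the guesses include the true value of $U$. Their main result \cite[Theorem~1]{KSK} is that the resulting measure, \emph{maximal $g$-leakage under $k$ guesses}, is the same for all $k$ and all non-negative concave $g$ with $g(0)=0$ and $0<g'(0)<\infty$. It equals
\begin{align}\label{eqn:sibson}
\Sib=\log\sum_{y}\max_{x:P_X(x)>0}P_{Y|X}(y|x),
\end{align}
the Sibson mutual information of order infinity~\cite{Sibson}.

We prove this theorem directly from the definitions. Let $C$ be the supremum, over all guessing strategies on all finite alphabets, of the reward summed over the symbols. If no value of $U$ has probability above $\delta$, an adversary who does not see $Y$ gains at most $\delta C$. We choose such a $U$ in which each $x$ owns many values of probability exactly $\delta$. An adversary who sees $y$ can run a strategy with total reward close to $C$ on the values owned by the $x$ that maximizes $P_{Y|X}(y|x)$. This earns nearly $\delta C\sum_y\max_xP_{Y|X}(y|x)$, and $\delta C$ cancels in the ratio. The matching upper bound takes one line.

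\subsection{Related Work}\label{subsection:related}
Smith~\cite{Smith} measured leakage through the probability of guessing $X$ itself, and Braun \emph{et al.}~\cite{Braun} found the worst case of this measure over priors. Alvim \emph{et al.}~\cite[Theorem~5.1]{Alvim} showed that the same quantity bounds the leakage for every non-negative gain function of the secret and the guess. Issa \emph{et al.}~\cite[Theorems~1, 4, and 5]{Issa} proved that maximal leakage equals \eqref{eqn:sibson}, and that it is unchanged by allowing $k$ guesses or by maximizing over gain functions. Our upper bound is the standard argument behind these results. Our $U$ is the ``shattering'' variable of \cite[Proof of Theorem~1]{Issa}, taken with smaller pieces. Versions of shattering have also been used for maximal $\alpha$-leakage~\cite{Liao}, pointwise maximal leakage~\cite{Saeidian}, and maximal guesswork leakage~\cite{KMP}.

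The only earlier proof of \cite[Theorem~1]{KSK} that we know is the original one \cite[Appendix~A-A]{KSK}. It derives the upper bound from \cite[Theorem~5]{Issa}. For the lower bound, it splits each $x$ into a block of equally likely symbols and estimates the gain without $Y$ by a tangent line. To estimate the gain with $Y$, it passes to strategies that are symmetric within blocks and parameterizes them by distributions on $\mathcal{X}$. That step invokes a lemma excluding repeated guesses and a characterization of the achievable success probabilities, proved by Farkas' lemma \cite[Lemmas~5 and 6]{KSK}. A first-order expansion of $g$ then reduces the problem to ordinary maximal leakage, for which the optimality of shattering is quoted from \cite{Liao}. Of these ingredients, we keep only shattering and the linear upper bound on $g$.

What is new here is the constant $C$, which replaces the remaining steps. It has a precedent in the proof of the variational formula of \cite{KKS}, \cite[Theorem~6]{KSK}, where the largest reward $\sup g$ from a single symbol cancels in a similar way.

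\subsection{Main Contributions}
\begin{itemize}
\item We give an elementary proof of \cite[Theorem~1]{KSK} in full generality (Corollary~\ref{cor:concave}). It relies on no external result, and the formula for maximal leakage comes out as a special case.
\item The same proof applies, without change, to every non-zero gain function that lies below a line through the origin (Theorem~\ref{thm:main}). This includes convex and discontinuous gains.
\item We shorten the proof of \cite[Theorem~6]{KSK} by using an affine upper bound on $g$ in place of its concave envelope. The argument covers any number of guesses (Theorem~\ref{thm:var}).
\end{itemize}

\subsection{Organization of the Paper}
Section~\ref{section:prelim} sets up guessing strategies and their gains. Section~\ref{section:leakage} treats maximal $g$-leakage, and Section~\ref{section:var} treats the variational formula. Complete proofs are in the appendices.

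\section{Preliminaries}\label{section:prelim}
\emph{Notation.} All alphabets are finite and are written in calligraphic letters. We write $[1:m]$ for $\{1,\dots,m\}$ and $U-X-Y$ for a Markov chain. The number of guesses $k\geq1$ is fixed but arbitrary. A \emph{gain function} is a map $g:[0,1]\rightarrow[0,\infty)$. Every result below concerns gain functions for which $G:=\sup_s g(s)$ is positive and finite.

A \emph{strategy} on an alphabet $\mathcal{U}$ is a joint distribution of $k$ guesses $\hat{U}_1,\dots,\hat{U}_k\in\mathcal{U}$. Its \emph{success vector} is
\begin{align*}
t(u)=\mathrm{P}\Big(\bigcup_{i=1}^k(\hat{U}_i=u)\Big),\quad u\in\mathcal{U},
\end{align*}
and $\mathcal{T}(\mathcal{U})$ is the set of all success vectors on $\mathcal{U}$. By the union bound,
\begin{align}\label{eqn:budget}
\sum_{u}t(u)\leq k.
\end{align}

\begin{definition}[Maximal expected gain, cf.~{\cite[Definition~1]{KSK}}]
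For weights $\mu:\mathcal{U}\rightarrow[0,\infty)$, not necessarily summing to one, let
\begin{align*}
V(\mu)=\sup_{t\in\mathcal{T}(\mathcal{U})}\sum_u\mu(u)\,g(t(u)).
\end{align*}
\end{definition}
Since $g\geq0$, for any constant $\lambda\geq0$ we have
\begin{align}\label{eqn:monotone}
\mu\leq\lambda\nu\ \text{pointwise}\quad\Longrightarrow\quad V(\mu)\leq\lambda V(\nu).
\end{align}
If $|\mathcal{U}|\geq2$, we can give $t(u)$ any value $s\in[0,1]$ by placing all the guesses on $u$ with probability $s$ and on another symbol otherwise. In that case,
\begin{align}\label{eqn:single}
V(\mu)\geq G\mu(u)\quad\text{for every }u\in\mathcal{U}.
\end{align}

\section{Maximal $g$-Leakage Under Multiple Guesses}\label{section:leakage}
An adversary who observes $Y$ may use a different strategy for each outcome $y$. Maximal $g$-leakage compares this adversary with one who must use a single strategy.

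\begin{definition}[Maximal $g$-leakage under $k$ guesses {\cite[Definition~6]{KSK}}]
For a joint distribution $P_{XY}$, let
\begin{align*}
\Lg=\sup_{U:U-X-Y}\log\frac{\sup_{(t_y)}\mathbb{E}[g(t_Y(U))]}{\sup_{t}\mathbb{E}[g(t(U))]},
\end{align*}
where $U$ has an arbitrary finite support $\mathcal{U}$, and $t$ and $t_y$, $y\in\mathcal{Y}$, range over $\mathcal{T}(\mathcal{U})$.
\end{definition}
The vectors $t_y$ are chosen separately, so
\begin{align}\label{eqn:leakage}
\Lg=\sup_{U:U-X-Y}\log\frac{\sum_yV(P_{UY}(\cdot,y))}{V(P_U)}.
\end{align}
By \eqref{eqn:single}, the denominator is positive when $|\mathcal{U}|\geq2$. A constant $U$ gives the ratio $g(1)/g(1)$ and is left out if $g(1)=0$.

We first recall the upper bound, which we reprove for completeness.

\begin{proposition}[Upper bound {\cite[Proposition~1]{KSK}}]\label{prop:upper}
If $0<G<\infty$, then $\Lg\leq\Sib$ for every $P_{XY}$.
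\end{proposition}

\begin{theorem}[Linearly bounded gain functions]\label{thm:main}
Suppose that $g:[0,1]\rightarrow[0,\infty)$ has the following properties:
\begin{itemize}
\item $g$ is not identically zero,
\item there is a $c<\infty$ such that $g(s)\leq cs$ for all $s\in[0,1]$.
\end{itemize}
Then, for every $P_{XY}$ on a finite alphabet and every $k\geq1$,
\begin{align}\label{eqn:main}
\Lg=\Sib.
\end{align}
\end{theorem}

\begin{corollary}[Concave gain functions {\cite[Theorem~1]{KSK}}]\label{cor:concave}
If $g:[0,1]\rightarrow[0,\infty)$ is concave, $g(0)=0$, and $0<g'(0)<\infty$, then \eqref{eqn:main} holds for every $P_{XY}$ on a finite alphabet and every $k\geq1$.
\end{corollary}
The corollary is the case $c=g'(0)$ of the theorem: a concave function lies below its tangent at $0$, and $g'(0)>0$ rules out $g\equiv0$. Proposition~\ref{prop:upper} and Theorem~\ref{thm:main} are proved in Appendix~\ref{appendix:leakage}.

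\begin{remark}
Theorem~\ref{thm:main} also covers $g(s)=s^2$ and the threshold gains $g(s)=\mathbf{1}\{s\geq\theta\}$, $\theta\in(0,1]$. These have $g'(0)=0$, so a first-order expansion at $0$ gives no information about their leakage.
\end{remark}

\begin{remark}
The linear bound cannot simply be dropped. For $g(s)=\sqrt{s}$ and $k=1$, the Cauchy--Schwarz inequality gives $V(\mu)=\|\mu\|_2$. Non-negative vectors satisfy $\|\mu\|_2+\|\nu\|_2\leq\sqrt{2}\,\|\mu+\nu\|_2$. So if $X=Y$ is a uniform bit, then \eqref{eqn:leakage} is at most $\log\sqrt2$, whereas $\Sib=\log2$.
\end{remark}

\section{The Variational Formula for $\infty$-R\'{e}nyi Divergence}\label{section:var}
Facts \eqref{eqn:budget}--\eqref{eqn:single} also give a quick route to the guessing characterization of
\begin{align*}
D_\infty(P_X\|Q_X)=\log\max_{x:P_X(x)>0}\frac{P_X(x)}{Q_X(x)}\in[0,\infty].
\end{align*}

\begin{theorem}[Variational formula; {\cite[Theorem~6]{KSK}} for $k=1$]\label{thm:var}
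Suppose that $g:[0,1]\rightarrow[0,\infty)$ has the following properties:
\begin{itemize}
\item $\lim_{s\downarrow0}g(s)=g(0)=0$,
\item $0<G<\infty$.
\end{itemize}
Then, for all distributions $P_X,Q_X$ on $\mathcal{X}$ and every $k\geq1$,
\begin{align}\label{eqn:var}
D_\infty(P_X\|Q_X)=\sup_{P_{U|X}}\log\frac{V(P_U)}{V(Q_U)},
\end{align}
where $P_U$ and $Q_U$ are the distributions that $P_X$ and $Q_X$ induce on the output alphabet $\mathcal{U}$ of the channel $P_{U|X}$.
\end{theorem}
As before, one-letter alphabets $\mathcal{U}$ are left out if $g(1)=0$. The proof is in Appendix~\ref{appendix:var}. Kurri \emph{et al.} apply this formula to the pair $(P_{X|Y=y},P_X)$ to evaluate the opportunistic, realizable, and pointwise variants of maximal $g$-leakage \cite[Corollaries~4 and 5]{KSK}.

\section{Conclusion}
Maximal $g$-leakage equals maximal leakage as soon as the total reward available to a guessing strategy is positive and bounded independently of the alphabet. The gain function and the number of guesses affect that total, but it enters the gains with and without the observation as a common factor. The assumptions on $g$ in \cite[Theorem~1]{KSK} are one way to make this factor positive and finite. When it is infinite, as for $g(s)=\sqrt{s}$, our lower bound does not apply and the leakage can be strictly smaller.

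\appendices
\section{Proofs for Section~\ref{section:leakage}}\label{appendix:leakage}
Delete from $\mathcal{X}$ the symbols of probability zero. For each $y$, choose $x_y$ maximizing $P_{Y|X}(y|x)$ and put $M(y)=P_{Y|X}(y|x_y)$. Thus $\Sib=\log\sum_yM(y)$.

\subsection{Proof of Proposition~\ref{prop:upper}}
If $U-X-Y$, then
\begin{align*}
P_{UY}(u,y)=\sum_xP_{UX}(u,x)P_{Y|X}(y|x)\leq M(y)P_U(u).
\end{align*}
By \eqref{eqn:monotone}, $V(P_{UY}(\cdot,y))\leq M(y)V(P_U)$. Now sum over $y$ and use \eqref{eqn:leakage}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}
Since $0<G\leq c$, Proposition~\ref{prop:upper} gives the upper bound. For the lower bound, let
\begin{align*}
C_m=\sup_{t\in\mathcal{T}([1:m])}\sum_{j=1}^mg(t(j)),\qquad C=\sup_{m\geq2}C_m.
\end{align*}
We have $C\geq G>0$ by \eqref{eqn:single}, and $C\leq ck<\infty$ by \eqref{eqn:budget}.

Fix $m\geq2$ and put $\delta=\min_xP_X(x)/m$. Cut each mass $P_X(x)$ into pieces $(x,1),(x,2),\dots$ of size $\delta$, with a smaller last piece if there is a remainder, and let $U$ name the piece. That is, $U-X-Y$, and given $X=x$ the variable $U$ takes the value $(x,j)$ with probability
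\begin{align*}
\frac{\min\{\delta,\,P_X(x)-(j-1)\delta\}}{P_X(x)},\quad j\in\big[1:\lceil P_X(x)/\delta\rceil\big].
\end{align*}

Every piece has size at most $\delta$, so \eqref{eqn:monotone} gives
\begin{align}\label{eqn:den}
V(P_U)\leq\delta\,C_{|\mathcal{U}|}\leq\delta\,C.
\end{align}
Since $P_X(x)\geq m\delta$, the first $m$ pieces of every $x$ have size exactly $\delta$. Hence $P_{UY}((x_y,j),y)=\delta M(y)$ for $j\in[1:m]$. Any strategy on $[1:m]$ can be played on these $m$ symbols, by guessing $(x_y,j)$ in place of $j$. Therefore
\begin{align}\label{eqn:num}
V(P_{UY}(\cdot,y))\geq\delta\,M(y)\,C_m.
\end{align}
Substituting \eqref{eqn:den} and \eqref{eqn:num} into \eqref{eqn:leakage} yields
\begin{align*}
\Lg\geq\log\Big(\frac{C_m}{C}\sum_yM(y)\Big).
\end{align*}
The supremum of the right-hand side over $m\geq2$ is $\log\sum_yM(y)=\Sib$.\hfill$\square$

\section{Proofs for Section~\ref{section:var}}\label{appendix:var}
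\subsection{Proof of Theorem~\ref{thm:var}}
Let $x^\star$ attain the maximum in the definition of $D_\infty(P_X\|Q_X)$, and put $\lambda=P_X(x^\star)/Q_X(x^\star)$. If $\lambda<\infty$, then $P_X\leq\lambda Q_X$, so $P_U\leq\lambda Q_U$ for every channel. By \eqref{eqn:monotone}, the supremum in \eqref{eqn:var} is at most $\log\lambda$. This bound is trivial if $\lambda=\infty$.

For the converse, we keep $x^\star$ intact and spread out the remaining mass, as in \cite{KKS,KSK}. Let $U=0$ when $X=x^\star$, and let $U$ be uniform on $[1:m]$ otherwise. By \eqref{eqn:single}, $V(P_U)\geq GP_X(x^\star)$ and $V(Q_U)>0$.

Given $\epsilon>0$, choose $\eta\in(0,1]$ with $g\leq\epsilon$ on $[0,\eta]$. Then $g(s)\leq\epsilon+Gs/\eta$ for all $s\in[0,1]$. Since $Q_U(j)\leq1/m$ for $j\in[1:m]$, \eqref{eqn:budget} shows that these $m$ symbols contribute at most $\epsilon+Gk/(\eta m)$ to the expected gain of any strategy under $Q_U$. The symbol $0$ contributes at most $GQ_X(x^\star)$. Hence
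\begin{align*}
\frac{V(P_U)}{V(Q_U)}\geq\frac{GP_X(x^\star)}{GQ_X(x^\star)+\epsilon+Gk/(\eta m)}.
\end{align*}
As $m\rightarrow\infty$ and then $\epsilon\rightarrow0$, the right-hand side tends to $\lambda$, whether $\lambda$ is finite or infinite.\hfill$\square$

\begin{thebibliography}{10}

\bibitem{Issa}
I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to information leakage,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, pp.~1625--1657, 2020.

\bibitem{KSK}
G.~R. Kurri, L.~Sankar, and O.~Kosut, ``An operational approach to information leakage via generalized gain functions,'' arXiv:2209.13862, 2022. Results are numbered as in the revised version.

\bibitem{Sibson}
R.~Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~14, pp.~149--160, 1969.

\bibitem{Smith}
G.~Smith, ``On the foundations of quantitative information flow,'' in \emph{Proc. Int. Conf. Foundations of Software Science and Computational Structures}, 2009, pp.~288--302.

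\bibitem{Braun}
C.~Braun, K.~Chatzikokolakis, and C.~Palamidessi, ``Quantitative notions of leakage for one-try attacks,'' \emph{Electron. Notes Theor. Comput. Sci.}, vol.~249, pp.~75--91, 2009.

\bibitem{Alvim}
M.~S. Alvim, K.~Chatzikokolakis, C.~Palamidessi, and G.~Smith, ``Measuring information leakage using generalized gain functions,'' in \emph{Proc. IEEE Computer Security Foundations Symp.}, 2012, pp.~265--279.

\bibitem{Liao}
J.~Liao, O.~Kosut, L.~Sankar, and F.~P. Calmon, ``Tunable measures for information leakage and applications to privacy-utility tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~12, pp.~8043--8066, 2019; and J.~Liao, L.~Sankar, O.~Kosut, and F.~P. Calmon, ``Maximal $\alpha$-leakage and its properties,'' in \emph{Proc. IEEE Conf. Communications and Network Security}, 2020, pp.~1--6.

\bibitem{Saeidian}
S.~Saeidian, G.~Cervia, T.~J. Oechtering, and M.~Skoglund, ``Pointwise maximal leakage,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~12, pp.~8054--8080, 2023.

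\bibitem{KMP}
G.~R. Kurri, M.~A. Managoli, and V.~M. Prabhakaran, ``Maximal guesswork leakage,'' arXiv:2405.02585, 2024.

\bibitem{KKS}
G.~R. Kurri, O.~Kosut, and L.~Sankar, ``A variational formula for infinity-R\'{e}nyi divergence with applications to information leakage,'' in \emph{Proc. IEEE Int. Symp. Information Theory}, 2022; arXiv:2202.06040.

\end{thebibliography}
\end{document}
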